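# A short proof that tangent fields are intrinsically stationary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen, Stoev and Hsing, extending work of Falconer, proved that higher-order tangent fields of a continuous random field are self-similar and, at almost every point, intrinsically stationary. We give a short proof. One elementary lemma replaces their use of the theorems of Egorov and Lusin and the Lebesgue density theorem. The proof needs no measurability in the base point. It also shows that the exceptional set lies in countably many Lipschitz hypersurfaces, and is therefore countable in dimension one.

## 1. Statements and previous work

Fix integers $d\ge1$ and $k\ge0$. Let $V$ be a complete separable metric linear space with translation-invariant metric $\rho$. Let $\Lambda_k$ be the space of finitely supported complex measures on $\mathbb R^d$ that annihilate all polynomials of degree at most $k$. Write $w+\lambda$ and $r\cdot\lambda$ for the images of $\lambda$ under $t\mapsto w+t$ and $t\mapsto rt$. For $f:\Lambda_k\to V$, put
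$$(\theta_wf)(\lambda)=f(w+\lambda),\qquad (D_rf)(\lambda)=f(r\cdot\lambda).$$

A *scaling action* is a family $(T_a)_{a>0}$ of possibly nonlinear maps $V\to V$ such that:

- $T_aT_b=T_{ab}$, $T_1=I$ and $T_a0=0$;
- $(a,x)\mapsto T_ax$ is continuous;
- for $x\ne0$, the function $a\mapsto\rho(T_ax,0)$ is strictly increasing and tends to $0$ as $a\downarrow0$.

Maps of $V$ act on $V$-valued functions by composition.

Let $X$ be a random element of the space $\mathcal C$ of continuous functions $\Lambda_k\to V$, which is made precise in Section 2. The basic example is $X(\lambda)=\int\breve X\,d\lambda$, where $\breve X$ is a random field on $\mathbb R^d$ with continuous paths. For each $s\in\mathbb R^d$, let a scaling action $T_s=(T_{s,a})_{a>0}$ and a function $c(s,\cdot)>0$ be given. Put
$$N_{s,r}=T_{s,c(s,r)},\qquad Z(s,r)=N_{s,r}D_r\theta_sX .$$
Thus $Z(s,r)(\lambda)=T_{s,c(s,r)}X(s+r\cdot\lambda)$.

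Write $\Rightarrow$ for convergence in distribution in $\mathcal C$. A random element is *non-zero* if it is not almost surely $0$. We call $Y_s$ a *tangent field* at $s$ if it is non-zero and $Z(s,r)\Rightarrow Y_s$ as $r\downarrow0$. It is *strictly intrinsically stationary* if $\theta_wY_s\overset d=Y_s$ for all $w\in\mathbb R^d$.

Call a subset of $\mathbb R^d$ *thin* if it is covered by countably many Lipschitz graphs. These are sets $\{y+g(y)w:y\in H\}$ with $w\neq0$, $H\subset w^\perp$ and $g:H\to\mathbb R$ Lipschitz. A thin set is Lebesgue null and has Hausdorff dimension at most $d-1$. If $d=1$, it is countable.

**Theorem 1 (stationarity).** *Let $B\subset\mathbb R^d$ be any set such that $X$ has a tangent field $Y_s$ at every $s\in B$. Assume one of the following.*

*(a) For every $s\in B$ and every convergent sequence $(w_n)$ in $\mathbb R^d$,*
$$N_{s+w_n/n,\,1/n}\,N_{s,1/n}^{-1}\to I .$$

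*(b) The action $T_s$ does not depend on $s$.*

*Then $Y_s$ is strictly intrinsically stationary for all $s\in B$ outside a thin set.*

Convergence in (a) means uniform convergence on compact subsets of $V$. For linear actions this is the same as pointwise convergence (see Section 2).

**Theorem 2 (self-similarity).** *Let $Y_s$ be a tangent field at a point $s$.*

*(i) There is $\alpha>0$ such that $D_hY_s\overset d=T_{s,h^\alpha}Y_s$ for all $h>0$. Moreover, $r^\alpha c(s,r)$ is slowly varying as $r\downarrow0$.*

*(ii) If another normalization $\tilde c$, with the same action, gives a tangent field $\tilde Y_s$, then $\tilde c(s,r)/c(s,r)\to a\in(0,\infty)$ and $\tilde Y_s\overset d=T_{s,a}Y_s$.*

### Previous results

Falconer [4, 5] proved self-similarity and almost everywhere stationarity of increments for real-valued fields and $k=0$. Shen, Stoev and Hsing [11] proved the general case, which is the best previous result I know. Theorem 2 is their Theorem 3.3. Their Theorem 3.5 is Theorem 1(a) with $B$ and $c(\cdot,r)$ assumed Borel, and with "Lebesgue null" in place of "thin". Their Corollary 3.7 treats case (b). The Hilbert-space spectral theory in [11] is a separate subject and is not considered here.

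Their proof of stationarity applies the theorems of Egorov and Lusin to maps with values in a space of laws. It then uses the Lebesgue density theorem, a lemma of Falconer on density points, and a tightness estimate for shifted fields.

### What is new

Lemma 3 below replaces the whole measure-theoretic argument. Its proof uses a countable base and the triangle inequality. The tightness estimate is replaced by the continuous mapping theorem. The resulting proof of Theorem 1(a) is Section 3, and it is independent of Theorem 2. It also removes the measurability hypotheses and improves "null" to "thin". Section 5 shows that the dimension bound $d-1$ is sharp.

Several ideas are borrowed. Comparing the enlargements at $s$ and at $s+w_n/n$ is Falconer's idea, with roots in Preiss [9]. That a set avoiding a cone of directions lies in Lipschitz graphs is classical; see [8, Lemma 15.13]. Del Nin [3] and De Masi [2] combine this fact with countable decompositions to study blow-ups of deterministic functions and measures, and Lemma 3 is in the same spirit. Section 4 follows the convergence-of-types route of Lamperti [7] and of [11], with a shorter proof of the types lemma. No result of these works is assumed.

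## 2. The path space and standard facts

Let $P$ be the disjoint union, over $m\ge1$, of the closed sets
$$\Big\{(z,u)\in\mathbb C^m\times(\mathbb R^d)^m:\ \sum_i z_i\delta_{u_i}\in\Lambda_k\Big\}.$$
This is a locally compact separable metrizable space, and any function on $\Lambda_k$ can be read as a function on $P$.

Let $\mathcal C$ be the set of $f:\Lambda_k\to V$ with $f(0)=0$ that are continuous on $P$, with the topology of locally uniform convergence on $P$. It is a closed subspace of the Polish space $C(P,V)$. As usual,
$$f_n\to f\text{ in }\mathcal C\iff f_n(p_n)\to f(p)\text{ whenever }p_n\to p\text{ in }P. \tag{1}$$

By (1), $\theta_wf$, $D_rf$ and $T_af$ are jointly continuous in $f$ and the parameter $w\in\mathbb R^d$, $r\ge0$ or $a>0$. Likewise, $A_nf_n\to f$ whenever $f_n\to f$ and the continuous maps $A_n:V\to V$ fix $0$ and tend to $I$ uniformly on compact sets.

Maps of $V$ commute with $\theta_w$ and $D_r$. We have $D_0f=0$, because measures in $\Lambda_k$ have total mass zero. Finally,
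$$D_r\theta_{rw}=\theta_wD_r, \tag{2}$$
since both sides send $f$ to $\lambda\mapsto f(rw+r\cdot\lambda)$.

We use two textbook facts about weak convergence on a Polish space.

- The space of Borel probability measures, with the weak topology, is separable and metrizable [1, Theorem 6.8].
- *Continuous mapping* [6, Theorem 4.27]. Suppose $\xi_n\Rightarrow\xi$, and the measurable maps $\Phi_n,\Phi$ satisfy $\Phi_n(f_n)\to\Phi(f)$ whenever $f_n\to f$. Then $\Phi_n(\xi_n)\Rightarrow\Phi(\xi)$.

**This setting contains that of [11].** There one fixes measures $\lambda_t=\delta_t-\sum_iq_i(t)\delta_{t_i}\in\Lambda_k$, with fixed nodes $t_i$ and polynomials $q_i$ of degree at most $k$. The path space $S_c$ consists of the linear $f$ for which $\breve f(t)=f(\lambda_t)$ is continuous, with locally uniform convergence of $\breve f$. The weights and atoms of $\lambda_t$ are continuous in $t$, and a linear $f$ satisfies $f(\sum z_i\delta_{u_i})=\sum z_i\breve f(u_i)$ on $\Lambda_k$. By (1), $S_c$ is therefore the subspace of linear elements of $\mathcal C$, with the same topology.

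The mode of convergence in (a) is not specified in [11]. That paper lets scaling actions map $S_c$ into itself. This forces them to be linear, since any two vectors of $V$ are values of a single $f\in S_c$. A pointwise convergent sequence of continuous linear maps of $V$ is equicontinuous by the Banach–Steinhaus theorem [10, Theorem 2.6], so it converges uniformly on compact sets. Thus even the pointwise reading is covered in that setting. We use the larger space $\mathcal C$ so that nonlinear actions make sense too.

## 3. Proof of Theorem 1(a)

**Lemma 3.** *Let $B\subset\mathbb R^d$ be any set and $M$ a separable metric space. Let $F_n:B\to M$ be any maps converging pointwise to $G$. Then there is a thin set $U$ with the following property. For every $s\in B\setminus U$ and $w\in\mathbb Q^d\setminus\{0\}$, there are integers $n_1<n_2<\cdots$ and points $s_j\in B$ such that*
$$n_j(s_j-s)\to w\qquad\text{and}\qquad F_{n_j}(s_j)\to G(s).$$

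*Proof.* Fix a countable base of $M$. For a basic open set $O$, a vector $w\in\mathbb Q^d\setminus\{0\}$ and an integer $m\ge1$, let $E(O,w,m)$ be the set of $s\in B$ such that

1. $F_n(s)\in O$ for all $n\ge m$;
2. $|n(s'-s)-w|\ge1/m$ whenever $n\ge m$, $s'\in B$ and $F_n(s')\in O$.

Let $U$ be the union of these countably many sets.

Fix $s\in B\setminus U$ and $w$, and take basic neighbourhoods $O_j$ of $G(s)$ with diameters tending to $0$. For $O=O_j$, condition 1 holds for all large $m$, so condition 2 fails for all large $m$. Starting from $n_0=0$, choose such an $m_j>n_{j-1}$. The failure of condition 2 gives $n_j\ge m_j$ and $s_j\in B$ with
$$F_{n_j}(s_j)\in O_j,\qquad |n_j(s_j-s)-w|<1/m_j .$$
These are the required sequences.

It remains to show that each $E=E(O,w,m)$ is thin. Condition 1 for $s'$ and condition 2 for $s$ give
$$|n(s'-s)-w|\ge 1/m\qquad\text{for all }s,s'\in E\text{ and }n\ge m. \tag{3}$$
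Write $s'-s=tw+y$ with $y\perp w$. Cut $\mathbb R^d$ into countably many slabs perpendicular to $w$, so narrow that $|t|\le1/(2m(1+|w|))$ for any two points of one slab.

Let $s,s'\in E$ lie in one slab, with $t>0$. Then $n=\lfloor1/t\rfloor$ satisfies $m\le n\le1/t$ and $|nt-1|\le t$. By (3),
$$\frac1m\le|(nt-1)w+ny|\le t|w|+\frac{|y|}t\le\frac1{2m}+\frac{|y|}t .$$
Hence $|t|\le2m|y|$. This also holds for $t<0$, by exchanging $s$ and $s'$, and trivially for $t=0$. So the part of $E$ in each slab is a Lipschitz graph over a subset of $w^\perp$. ∎

**Proof of Theorem 1(a).** Apply Lemma 3 with $F_n(s)$ the law of $Z(s,1/n)$ and $G(s)$ the law of $Y_s$. Fix $s\in B\setminus U$ and $w\in\mathbb Q^d\setminus\{0\}$, and take $n_j,s_j$ from the lemma. Put
$$w_j=n_j(s_j-s),\qquad \xi_j=\theta_{w_j}Z(s,1/n_j),\qquad A_j=N_{s_j,1/n_j}N_{s,1/n_j}^{-1}.$$
By (2), $A_j\xi_j=Z(s_j,1/n_j)$. Continuous mapping and the lemma give, respectively,
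$$\xi_j\Rightarrow\theta_wY_s\qquad\text{and}\qquad A_j\xi_j\Rightarrow Y_s. \tag{4}$$

Apply (a) to the sequence equal to $w_j$ at index $n_j$ and to $w$ at all other indices. This gives $A_j\to I$, so $A_j\xi_j\Rightarrow\theta_wY_s$ by continuous mapping. Comparing with (4), we get $\theta_wY_s\overset d=Y_s$. By continuity in $w$, this holds for all $w\in\mathbb R^d$. ∎

## 4. Proofs of Theorem 2 and Theorem 1(b)

Fix a scaling action $T$ and a dense sequence $(p_i)$ in $P$. Measure the size of a random element $\xi$ of $\mathcal C$ by
$$\mu(\xi)=\mathbb E\sum_{i\ge1}2^{-i}\arctan\rho(\xi(p_i),0).$$
The sum is a bounded continuous function on $\mathcal C$ that vanishes only at $0$. So $\mu$ is continuous under $\Rightarrow$, and $\mu(\xi)>0$ for non-zero $\xi$. For such $\xi$, the function $a\mapsto\mu(T_a\xi)$ is strictly increasing, and it tends to $0$ as $a\downarrow0$ by dominated convergence.

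**Lemma 4 (convergence of types).** *Suppose $\xi_n\Rightarrow\xi$ and $\eta_n=T_{a_n}\xi_n\Rightarrow\eta$, with $\xi$ and $\eta$ non-zero. Then there is a unique $a\in(0,\infty)$ with $\eta\overset d=T_a\xi$, and $a_n\to a$.*

*Proof.* Suppose $a_n\to\infty$ along a subsequence. For each $b>0$, eventually along it,
$$\mu(\xi_n)=\mu(T_{1/a_n}\eta_n)\le\mu(T_b\eta_n).$$
Thus $0<\mu(\xi)\le\mu(T_b\eta)$, which is false for small $b$. So $(a_n)$ is bounded, and by symmetry so is $(1/a_n)$.

By continuous mapping, every limit point $a$ of $(a_n)$ satisfies $\eta\overset d=T_a\xi$. At most one $a$ does so, because $\mu(T_a\xi)$ is strictly increasing in $a$. ∎

**Proof of Theorem 2.** Drop $s$ from the notation. Part (ii) is Lemma 4 applied to $\tilde Z(r)=T_{\tilde c(r)/c(r)}Z(r)$ along arbitrary sequences $r\downarrow0$.

For (i), fix $h>0$. Then $Z(hr)\Rightarrow Y$, and
$$T_{c(r)/c(hr)}Z(hr)=D_hZ(r)\Rightarrow D_hY .$$
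The last limit is non-zero because $D_h$ is invertible. Lemma 4 gives
$$c(r)/c(hr)\to a(h)\in(0,\infty),\qquad D_hY\overset d=T_{a(h)}Y. \tag{5}$$
The first relation shows that $a(hh')=a(h)a(h')$.

If $h<1$, then $\mu(T_{a(h)^n}Y)=\mu(D_{h^n}Y)\to\mu(D_0Y)=0$, which forces $a(h)<1$. So $x\mapsto\log a(e^x)$ is additive and strictly increasing. Hence $a(h)=h^\alpha$ for some $\alpha>0$, and (5) gives both claims of (i). ∎

**Proof of Theorem 1(b).** The derivation of (4) did not use (a). Take $s$ and $w$ as there, and write $Y=Y_s$. Now each $A_j$ has the form $T_{a_j}$, so (4) and Lemma 4 give $\theta_wY\overset d=T_aY$ for some $a>0$. By (2) and Theorem 2, for every $r>0$,
$$\theta_{rw}Y=D_{1/r}\theta_wD_rY\overset d=T_{r^\alpha}D_{1/r}\theta_wY\overset d=T_{ar^\alpha}D_{1/r}Y\overset d=T_aY .$$
Letting $r\downarrow0$ gives $Y\overset d=T_aY\overset d=\theta_wY$. Continuity in $w$ finishes the proof. ∎

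*Remark.* Corollary 3.7 of [11] is worded as saying that (b) implies (a). It should be read as saying that (a) can then be dropped, which is what we have proved. For example, take $d=1$, $k=0$, $\breve X(t)=t$, $T_ax=ax$ and $c(s,r)=(1+\mathbf 1_{\mathbb Q}(s))/r$. Then (b) holds and (a) fails.

## 5. Sharpness

Take $V=\mathbb C$, $T_{s,a}x=ax$ and $c(s,r)=r^{-k-1}$, so that both (a) and (b) hold. Given a countable set $Q=\{x_1,x_2,\dots\}\subset\mathbb R$, put
$$g=1+\sum_j2^{-j}\mathbf 1_{[x_j,\infty)}.$$
Let $\varphi$ be a $(k+1)$-fold indefinite integral of $g$. Let $X(\lambda)=\int\varphi(t_1)\,\lambda(dt)$, where $t_1$ now denotes the first coordinate of $t$.

Since $\lambda$ annihilates polynomials of degree at most $k$, Taylor's formula gives
$$Z(s,r)(\lambda)=\frac1{k!}\int t_1^{k+1}\int_0^1(1-u)^k\,g(s_1+urt_1)\,du\;\lambda(dt).$$
As $r\downarrow0$, the integrand converges locally uniformly in $t$. Hence $Z(s,r)$ converges in $\mathcal C$ to
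$$Y_s(\lambda)=\frac1{(k+1)!}\int t_1^{k+1}\Big(g(s_1+)\mathbf 1_{\{t_1>0\}}+g(s_1-)\mathbf 1_{\{t_1<0\}}\Big)\lambda(dt).$$

The functional $\lambda\mapsto\int t_1^{k+1}\,\lambda(dt)$ is translation invariant on $\Lambda_k$. Choose $\lambda$ on which it equals $(k+1)!$. Then $Y_s(w+\lambda)=g(s_1\pm)$ when $\pm w_1$ is large. So $Y_s$ is non-zero for every $s$, and it is intrinsically stationary exactly when $g(s_1+)=g(s_1-)$.

The exceptional set is therefore $Q\times\mathbb R^{d-1}$. Thus the dimension bound $d-1$ is attained for every $k$. For $d=1$, the possible exceptional sets are exactly the countable sets.

## References

1. P. Billingsley, *Convergence of Probability Measures*, 2nd ed., Wiley, 1999.
2. L. De Masi, Stratification of the single blow-up set for Radon measures, arXiv:2512.20498 (2025).
3. G. Del Nin, Rectifiability of the jump set of locally integrable functions, arXiv:2001.04675 (2020).
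4. K. J. Falconer, Tangent fields and the local structure of random fields, *J. Theoret. Probab.* 15 (2002), 731–750.
5. K. J. Falconer, The local structure of random processes, *J. London Math. Soc.* 67 (2003), 657–672.
6. O. Kallenberg, *Foundations of Modern Probability*, 2nd ed., Springer, 2002.
7. J. Lamperti, Semi-stable stochastic processes, *Trans. Amer. Math. Soc.* 104 (1962), 62–78.
8. P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces*, Cambridge University Press, 1995.
9. D. Preiss, Geometry of measures in $\mathbb R^n$: distribution, rectifiability, and densities, *Ann. of Math.* 125 (1987), 537–643.
10. W. Rudin, *Functional Analysis*, 2nd ed., McGraw-Hill, 1991.
11. J. Shen, S. Stoev and T. Hsing, Tangent fields, intrinsic stationarity, and self similarity, *Electron. J. Probab.* 27 (2022), 1–56. Theorem numbers refer to the extended version, arXiv:2010.14715.
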